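\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{Claim}[theorem]{Claim}
\newtheorem{Question}[theorem]{Question}

\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\val}{val}

\title{A short proof of the 3/4 conjecture for the total domination game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the total domination game, Dominator and Staller take turns picking vertices of a graph, each with a neighbor that is adjacent to no earlier pick, until this is no longer possible. Dominator wants a short game and Staller a long one. Portier and Versteegen confirmed a conjecture of Henning, Klav\v{z}ar and Rall by showing that Dominator can hold the game to $3n/4$ moves on every $n$-vertex graph with no isolated vertices or edges. We give a short, self-contained proof of their theorem. Dominator follows one greedy rule throughout, and the analysis uses a potential that counts undominated vertices, legal moves and inclusion-maximal legal moves.
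\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. A vertex \emph{totally dominates} each of its neighbors, but not itself. In the \emph{total domination game} of Henning, Klav\v{z}ar and Rall \cite{HKR15}, Dominator (D) and Staller (S) take turns picking vertices of a graph $G$ that has no isolated vertices. A pick is legal if it totally dominates some vertex that no earlier pick does, and play continues until no legal pick remains. D tries to keep the total number of moves small, and S tries to make it large. The length of the game under optimal play, with D moving first, is the \emph{game total domination number} $\gamma_{tg}(G)$. The same authors \cite{HKR17} proposed the following bound, known as the \emph{3/4-conjecture}.

\begin{conjecture}\label{conj}
If $G$ has $n$ vertices and each of its components has at least three vertices, then $\gamma_{tg}(G)\leq 3n/4$.
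\end{conjecture}

They obtained $4n/5$ in place of $3n/4$, and Bujt\'as \cite{B18} lowered this to $11n/14$. For minimum degree at least 2, Bujt\'as, Henning and Tuza \cite{BHT16} proved the bound $8n/11$. Henning and Rall \cite{HR16} showed that a greedy strategy achieves $3n/4$ in that case, and they also handled certain graphs with leaves. The conjecture was settled by Portier and Versteegen \cite{PV}.

\begin{theorem}[Portier and Versteegen]\label{thm:main}
Every $n$-vertex graph $G$ with no isolated vertex and no isolated edge satisfies $\gamma_{tg}(G)\leq 3n/4$.
\end{theorem}

Equality holds when all components are copies of $P_4$. The proof in the arXiv version of \cite{PV} first restricts the structure of a minimal counterexample. It then gives D a strategy in six phases, one of which relies on a long case analysis of walks and circuits, and ends by combining inequalities from the different phases.

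Our purpose is to give a proof with no reductions and no phases, in which only two consecutive moves are ever examined at once. It yields a slightly more general bound. As in \cite{PV}, a \emph{leaf} is a vertex of degree 1 and its neighbor is its \emph{parent}. We write $N(v)$ for the open neighborhood of $v$.

\begin{theorem}\label{thm:general}
Let $G$ be an $n$-vertex graph with no isolated vertex. Suppose that $G$ has $p$ parents and that there are $\mu$ distinct inclusion-maximal sets among the neighborhoods $N(v)$, $v\in V(G)$. Then
\[
\gamma_{tg}(G)\leq \frac{2n+p+\mu}{4}.
\]
\end{theorem}

We prove Theorem~\ref{thm:general} in Section~\ref{sec:general}. In Section~\ref{sec:main} we check that $p+\mu\leq n$ when there are no isolated edges, which gives Theorem~\ref{thm:main}.

\section{Preliminaries}

\subsection{Main idea of the proof}

We measure the state of the game by the sum of three numbers:
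\begin{enumerate}
    \item the number of vertices that are not yet totally dominated;
    \item the number of legal moves, with parents counted twice;
    \item the number of distinct inclusion-maximal sets among the sets of vertices that a legal move would newly dominate.
\end{enumerate}
In the setting of Theorem~\ref{thm:main} this potential starts at $3n$ or less. D always makes the sum of the first two numbers drop as far as possible. If the drop is small, then the position is very constrained, and the third number makes up the difference. As a result, a move of D and the reply of S together lower the potential by at least 8.

Much of this framework comes from earlier work. The analysis of greedy play by weights in domination games goes back to Bujt\'as \cite{B15}, and Henning and Rall \cite{HR16} already use a total weight of $3n$ with an average drop of 4 per move. Counting dominated and unplayable vertices is also the basis of \cite{PV}. The game on sets described below is the transversal game of \cite{BHT16} with the roles of vertices and edges exchanged. Our treatment of leaves is close to that of Bujt\'as \cite{B18}, who fixes one leaf for each parent and gives it less weight as a move and more weight as a vertex to be dominated. The ingredient we add is the third number.

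\subsection{Describing the state of the game}

A \emph{position} is a finite multiset $\cF$ of non-empty finite sets. Its members are counted with multiplicity unless we say otherwise. We denote their union by $W(\cF)$ and call its elements \emph{white}. A move consists of playing a member $X$ of $\cF$, and it leads to the position $\cF-X$ obtained by replacing each member $Y$ with $Y\setminus X$ and discarding empty sets. The game ends when the position is empty.

The total domination game on $G$ is this game, started from the neighborhoods $N(v)$, $v\in V(G)$. Indeed, at every stage the white vertices are those not yet totally dominated, and the members of the position are the sets of white neighbors of the legal picks. Changing the multiplicity of a member, while keeping it positive, has no effect on the game.

We call $\cF$ a \emph{double cover} if every white element lies in at least two members of $\cF$, which may be copies of the same set. Moves preserve this property. A member of $\cF$ is \emph{maximal} if it is not a proper subset of any member, and $\mu(\cF)$ denotes the number of \emph{distinct} maximal sets. The \emph{potential} of $\cF$ is
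\[
\Phi(\cF)=|W(\cF)|+|\cF|+\mu(\cF).
\]
The \emph{value} of a member $X$ is
\[
\val_{\cF}(X)=|X|+(\text{number of members of $\cF$ that are subsets of $X$}).
\]
Playing $X$ lowers $|W(\cF)|+|\cF|$ by exactly $\val_{\cF}(X)$. A member of largest value is a \emph{greedy move}.

\begin{lemma}\label{lem:value}
In a double cover $\cF$, the following hold.
\begin{enumerate}
    \item[(i)] Every member has value at least 2, and every maximal member has value at least 3.
    \item[(ii)] If $Y\subsetneq Z$ are members, then $\val_{\cF}(Z)\geq \val_{\cF}(Y)+2$. In particular, greedy moves are maximal.
\end{enumerate}
\end{lemma}

\begin{proof}
Every member $X$ is a subset of itself, so $\val_{\cF}(X)\geq |X|+1\geq 2$. For (i) it remains to consider a maximal singleton $\{w\}$. A second member contains $w$, and by maximality it is another copy of $\{w\}$, so the value is at least 3. For (ii), both terms in the definition of the value are larger for $Z$ than for $Y$.
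\end{proof}

Next we describe how $\mu$ decreases. Suppose that some moves lead from $\cF$ to $\cF'$, and let $W'=W(\cF')$. We say that a maximal set $Z$ of $\cF$ is \emph{exhausted} if $Z\cap W'=\emptyset$, and \emph{absorbed} if $Z\cap W'\subseteq Z'$ for some maximal set $Z'\neq Z$ of $\cF$.

\begin{lemma}\label{lem:mu}
If $k\geq 0$ distinct maximal sets of $\cF$ are exhausted, then $\mu(\cF')\leq \mu(\cF)-k$. If in addition a maximal set different from these $k$ is absorbed, then $\mu(\cF')\leq \mu(\cF)-k-1$.
\end{lemma}

\begin{proof}
The members of $\cF'$ are the non-empty sets $Y\cap W'$ with $Y\in\cF$. Each $Y$ lies in a maximal set of $\cF$, so every maximal set of $\cF'$ can be represented as $Z\cap W'$ with $Z$ maximal in $\cF$ and not exhausted. This proves the first statement. If such a representative $Z$ is absorbed, with $Z'$ as in the definition, then $Z\cap W'=Z'\cap W'$ by maximality in $\cF'$, and we may use $Z'$ instead. Thus any one absorbed set can be avoided as well.
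\end{proof}

\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}

The strategy of D is to make a greedy move at every turn.

\subsection{A single round}

\begin{Claim}\label{claim:round}
Let $X$ be a greedy move in a double cover $\cF$. Then the following hold.
\begin{itemize}
    \item Playing $X$ lowers the potential by at least 4.
    \item If S has a reply, then $X$ and any reply together lower the potential by at least 8.
\end{itemize}
\end{Claim}

\begin{proof}
Let $a=\val_{\cF}(X)$. By Lemma~\ref{lem:value}, $X$ is maximal and $a\geq 3$. Playing $X$ exhausts it, so $\mu$ drops by at least 1, and the first point follows.

The reply of S has the form $Y\setminus X$ for some $Y\in\cF$ with $Y\not\subseteq X$. Let $\cF'$ be the position after this reply, so that $W(\cF')=W(\cF)\setminus(X\cup Y)$. Below, maximality refers to $\cF$, and the terms exhausted and absorbed refer to the passage from $\cF$ to $\cF'$. Put
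\[
b=\val_{\cF-X}(Y\setminus X)\qquad\text{and}\qquad c=\mu(\cF)-\mu(\cF').
\]
We have to show that $a+b+c\geq 8$. Since $b\geq 2$ and $c\geq 1$, we may assume that $a\leq 4$.

\medskip
\noindent\emph{Case 1: $Y$ is not maximal.} Take a maximal set $Z\supsetneq Y$. As $X$ is greedy,
\[
4\geq a\geq \val_{\cF}(Z)\geq |Z|+2\geq 4,
\]
and equality holds throughout. Hence $a=4$, we can write $Y=\{v\}$ and $Z=\{v,w\}$, and the only members of $\cF$ inside $Z$ are one copy of $Y$ and one copy of $Z$. A second member containing $w$ is therefore not a subset of $Z$, so $w$ lies in a maximal set other than $Z$. Since $v$ is not white in $\cF'$, the set $Z$ is absorbed. Moreover, $X$ is exhausted, and $Z\neq X$ because $Y\not\subseteq X$. Lemma~\ref{lem:mu} gives $c\geq 2$, and so $a+b+c\geq 4+2+2=8$.

\medskip
\noindent\emph{Case 2: $Y$ is maximal.} Now $X$ and $Y$ are distinct exhausted sets, so $c\geq 2$, and we are done unless $a=3$ and $b=2$. Assume that this is the case. All values in $\cF$ are then at most 3, so all members of $\cF$ are maximal by Lemma~\ref{lem:value}. A member that intersects a different set of $\cF$ thus cannot be a singleton. As its value is at most 3, we see that
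\begin{equation}\label{eq:pairs}
\parbox{0.8\linewidth}{a member of $\cF$ that intersects a different set of $\cF$ has exactly two elements and occurs only once in $\cF$.}
\end{equation}

If $Y$ were disjoint from $X$, then the members inside $Y$ would be unaffected by the move $X$, giving $b\geq\val_{\cF}(Y)\geq 3$. So $Y$ intersects $X$, and by \eqref{eq:pairs}, $X$ occurs only once. Since $X$ is maximal, there is an element $v\in X\setminus Y$. It lies in a second member $Z$, which differs from both $X$ and $Y$. By \eqref{eq:pairs}, $Z=\{v,w\}$ for some $w$, and $Z$ occurs only once. Hence $w$ lies in a set of $\cF$ other than $Z$, which is maximal like all the others. Since $v$ is not white in $\cF'$, the set $Z$ is absorbed. Lemma~\ref{lem:mu} gives $c\geq 3$, and so $a+b+c\geq 3+2+3=8$.
\end{proof}

\subsection{Bounding the number of moves}

Suppose that the game starts from a double cover $\cF$, that D moves first and always greedily, and that the game lasts $T$ moves. Every position that arises is a double cover. By Claim~\ref{claim:round}, each of the $\lfloor T/2\rfloor$ complete rounds lowers the potential by at least 8, and if $T$ is odd, the last move lowers it by at least 4. The final potential is 0, so
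\begin{equation}\label{eq:bound}
4T\leq \Phi(\cF).
\end{equation}

Now let $\cF$ consist of one copy of $N(v)$ for each vertex $v$ of $G$, together with an extra copy of $N(v)$ for each parent $v$. The game on $\cF$ is the total domination game on $G$. A vertex of degree at least 2 lies in the neighborhoods of two vertices, and a leaf lies in both copies of the neighborhood of its parent. Thus $\cF$ is a double cover, and
\[
\Phi(\cF)=n+(n+p)+\mu.
\]
Together with \eqref{eq:bound}, this gives Theorem~\ref{thm:general}.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

For each of the $p$ parents of $G$, mark exactly one of its leaves. Let $x$ be a marked leaf with parent $y$. Since $xy$ is not an isolated edge, $y$ has a neighbor $z\neq x$, and $z$ is unmarked because $x$ is the only marked leaf adjacent to $y$. We have $N(x)=\{y\}\subseteq N(z)$, with equality if $N(x)$ is maximal. Every maximal neighborhood is therefore the neighborhood of one of the $n-p$ unmarked vertices. Hence $\mu\leq n-p$, and Theorem~\ref{thm:general} gives $\gamma_{tg}(G)\leq 3n/4$.\qed

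\section{Concluding remarks and open problems}

Inequality \eqref{eq:bound} can be read as a bound for the \emph{transversal game} of \cite{BHT16}, in which the players pick vertices of a hypergraph $H$ and each pick must lie in an edge that contains no earlier pick. Represent each non-isolated vertex by the set of edges containing it. The resulting position is a double cover precisely when all edges have size at least 2. In that case, if $H$ has $n$ vertices and $m$ edges and the position has $\mu$ distinct maximal sets, then the length of the game under optimal play satisfies
\[
\tau_g(H)\leq \frac{n+m+\mu}{4}.
\]
The 4-cycle, viewed as a hypergraph, attains equality.

For graphs of minimum degree at least 2, the arXiv version of \cite{PV} also gives the separate bound $5(n+1)/7$. Our argument does not recover it, since Theorem~\ref{thm:general} gives only $3n/4$ when no neighborhood contains another.

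Finally, let $\gamma'_{tg}(G)$ be the length of the game under optimal play when S moves first. By Lemmas~\ref{lem:value} and~\ref{lem:mu}, the opening move lowers the potential by at least 2. For $G$ as in Theorem~\ref{thm:main}, inequality \eqref{eq:bound} then gives
\[
\gamma'_{tg}(G)\leq 1+\frac{3n-2}{4}=\frac{3n+2}{4}.
\]
Henning, Klav\v{z}ar and Rall \cite{HKR17} conjectured the bound $(3n+1)/4$ (see also \cite{B18}). As $\gamma'_{tg}(G)$ is an integer, their bound follows unless $n\equiv 2\pmod 4$. Our argument leaves that case undecided.

\begin{Question}
Let $G$ be a graph with no isolated vertex and no isolated edge whose order $n$ satisfies $n\equiv 2\pmod 4$. Is it true that $\gamma'_{tg}(G)\leq (3n-2)/4$?
\end{Question}

\end{document}
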